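\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,tikz,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\odd}{\mathbf{1}_{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A barrier for integer superharmonic functions on the $F$-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee proved Smart's conjecture that the quadratic growths of integer superharmonic functions on the $F$-lattice form a periodic union of overlapping cones. We give a short, self-contained proof. In place of a recursive construction of odometers, it uses one explicit barrier, a max-min of affine functions with integer slopes. The same barrier also produces two inequivalent periodic odometers at each interior rational point of the hyperbolic arc along which two cones meet.
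\end{abstract}

\maketitle

\section{Introduction}

Call a site $x\in\Z^2$ \emph{even} or \emph{odd} according to the parity of $x_1+x_2$. In the \emph{$F$-lattice}, each even site receives a directed edge from its two horizontal neighbors and each odd site receives one from its two vertical neighbors. The Laplacian of this graph is
\[
\Delta g(x)=
\begin{cases}
g(x+e_1)+g(x-e_1)-2g(x) & \mbox{if $x$ is even,}\\
g(x+e_2)+g(x-e_2)-2g(x) & \mbox{if $x$ is odd.}
\end{cases}
\]
We say that $g:\Z^2\to\Z$ is \emph{integer superharmonic} if $\Delta g\le 0$ everywhere, and that it has \emph{quadratic growth} $A$, a real symmetric $2\times2$ matrix, if
\[
g(x)=\tfrac12 x^TAx+o(|x|^2).
\]
The growths of integer superharmonic functions are the \emph{integer superharmonic matrices}, and we write $\Gamma_F$ for the set of them. The purpose of this article is to determine $\Gamma_F$ by a direct comparison argument.

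\subsection{Background}
Sets of this kind govern scaling limits of the Abelian sandpile. Pegden and Smart \cite{PS} proved that the rescaled single-source sandpile on $\Z^d$ converges, and that its limit is described by an elliptic equation defined by the integer superharmonic matrices of the lattice. For the square lattice, Levine, Pegden and Smart \cite{LPS} identified those matrices in terms of an Apollonian circle packing.

Sandpile patterns on the $F$-lattice were analyzed by Dhar, Sadhu and Chandra \cite{DSC}. In 2013 Smart conjectured a description of $\Gamma_F$, and Bou-Rabee \cite{BR} proved it. We know of no other proof. The three theorems below are those of \cite{BR}; our contribution is the argument.

\subsection{Main results}
\begin{theorem}\label{thm:main}
A symmetric matrix $A$ belongs to $\Gamma_F$ if and only if there are $s,t\in\Z$ for which
\[
\frac12\begin{bmatrix}s-t&s+t\\ s+t&t-s\end{bmatrix}-A
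\]
is positive semidefinite.
\end{theorem}

To picture this, use the coordinates
\[
M(a,b,c):=\frac12\begin{bmatrix}c+a&b\\ b&c-a\end{bmatrix},
\]
and let $\Lambda:=\{(s-t,s+t):s,t\in\Z\}$ be the lattice of even sites. The eigenvalues of $M(a,b,c)$ are $\frac12(c\pm\sqrt{a^2+b^2})$. So Theorem \ref{thm:main} says that $\Gamma_F$ equals
\[
\mathcal C:=\{M(a,b,c): c\le-\dist((a,b),\Lambda)\},
\]
a union of downward cones with one apex for each point of $\Lambda$. The cones at $(0,0)$ and $(1,1)$ meet along the hyperbolic arc
\[
H_t:=M\bigl(t,1-t,-\sqrt{t^2+(1-t)^2}\bigr),\qquad 0\le t\le1 .
\]
Smart's conjecture was stated in the following form.

\begin{theorem}\label{thm:hyperbola}
The matrix $H_t$ is a boundary point of $\Gamma_F$ for every $0\le t\le 1$.
\end{theorem}

In \cite{BR} both results are deduced from a third. We do not need it, but we recover it at the end. For $X\subset\Z^2$, let $\partial X$ be the set of sites outside $X$ which send an edge into $X$. An \emph{odometer} is an integer superharmonic function $g$ such that
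\begin{equation}\label{eq:recurrent}
\max_X\,(g-f)\le\max_{\partial X}\,(g-f)
\end{equation}
for every integer superharmonic $f$ and every finite, nonempty, strongly connected $X$. For a reduced fraction $0<n/d<1$, put
\[
T:=d^2+2dn-n^2,\qquad M_{n,d}:=\frac1T\begin{bmatrix}-n^2&dn\\ dn&-d^2\end{bmatrix}=H_{(d^2-n^2)/T}.
\]
Let $L'(n,d)$ be the lattice generated by $(n-d,n+d)$ together with $(d,n)$ if $n+d$ is even, or together with $(2d,2n)$ if $n+d$ is odd.

\begin{theorem}\label{thm:odometers}
For every reduced fraction $0<n/d<1$ there are two odometers with quadratic growth $M_{n,d}$, each satisfying
\begin{equation}\label{eq:periodicity}
g(x+v)=g(x)+x^TM_{n,d}\,v+c_v\qquad(x\in\Z^2,\ v\in L'(n,d))
\end{equation}
for some constants $c_v$. Neither is obtained from the other by translating by an even vector and adding an integer affine function.
\end{theorem}

\section{Proof outline and comparison to previous work}

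The inclusion $\mathcal C\subset\Gamma_F$ is easy. Following Smart's reduction, as recorded in \cite{BR}, the reverse inclusion comes down to showing that no matrix of $\Gamma_F$ lies strictly above some $H_t$. Bou-Rabee does this by building odometers for a dense set of $t$, along a Farey-type tree. That construction involves two families of tiles, a calculus of boundary words, and corrections drawn from distant ancestors. The tiles must then be shown to glue, and the resulting functions to be superharmonic and recurrent.

We use instead that a function only has to serve as a barrier. A barrier need not be integer valued or superharmonic, and this leaves room for a closed formula, with no arithmetic condition on $t$. The proof has three steps.
\begin{enumerate}
\item Add $x_2(x_2+1)/2$ to the superharmonic function. This replaces $H_t$ by an indefinite matrix $R$ with a simple inverse.
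\item Take the tangent planes to $\frac12x^TRx$ whose slopes are integer vectors. Minimize over the first slope coordinate and maximize over the second. This is the barrier.
\item If the barrier touches the function from below, subtract the plane that is active at the contact point. The zeros of the difference then form a path which moves steadily in one horizontal direction, but is trapped in a wedge.
\end{enumerate}

Several ingredients have precedents. Touching from below and then rounding is in the spirit of the viscosity method of \cite{PS}. Propagation of zeros is the mechanism behind Dhar's forbidden subconfigurations \cite{Dhar}, and our two propagation rules are the ones that make the checkerboard recurrent in \cite[Section 6]{BR}. Kalinin \cite[Lemma 2]{Kalinin} recently used a two-step propagation of zeros, with a quadratic barrier, to exclude certain small indefinite Hessians on the square lattice. For a definite form, the envelope of the tangent planes with integer slopes is a tropical theta function \cite{MZ}. We have not seen the indefinite, max-min version used for this problem.

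Section \ref{sec:reduction} contains the reduction to the hyperbola, and Section \ref{sec:barrier} completes the proofs of Theorems \ref{thm:main} and \ref{thm:hyperbola}. Section \ref{sec:odometers} proves Theorem \ref{thm:odometers}; it gives the existence of the odometers but not the explicit tile decompositions of \cite{BR}. No result from the literature is used in the proofs.

\section{Reduction to the hyperbola}\label{sec:reduction}

We write $A\succ B$ when $A-B$ is positive definite, and $\odd$ for the indicator of the odd sites. A finite pointwise minimum of a family of integer superharmonic functions is integer superharmonic: at each site, compare with a member which attains the minimum there.

\subsection{Harmonic functions and symmetries}
Both $x_2(x_2+1)/2$ and $\lfloor (x_1+x_2)^2/4\rfloor$ have Laplacian $\odd$. Hence
\[
h(x):=\Bigl\lfloor \frac{(x_1+x_2)^2}{4}\Bigr\rfloor-\frac{x_2(x_2+1)}{2}
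\]
is integer valued and harmonic, as is $x_1x_2$. Their growths are $M(1,1,0)$ and $M(0,2,0)$. Since $(1,1)$ and $(0,2)$ generate $\Lambda$, every apex of $\mathcal C$ is the growth of an integer-valued harmonic function.

The maps $x\mapsto(-x_1,x_2)$ and $x\mapsto(x_2+1,x_1)$ are automorphisms of the $F$-lattice. They act on growths by changing the sign of $b$ and of $a$, respectively. So $\Gamma_F$, like $\mathcal C$, is invariant under
\begin{equation}\label{eq:symmetries}
M(a,b,c)\mapsto M(\pm a+\lambda_1,\pm b+\lambda_2,c),\qquad\lambda\in\Lambda .
\end{equation}
In particular, the operation
\begin{equation}\label{eq:halfturn}
g(x)\mapsto h(x)+g(x_2+1,-x_1)
\end{equation}
preserves integer superharmonicity and sends the growth $M(a,b,c)$ to $M(1-a,1-b,c)$. This map of matrices preserves $\succ$ and exchanges $H_t$ with $H_{1-t}$.

\begin{lemma}\label{lem:easy}
We have $\mathcal C\subset\Gamma_F$.
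\end{lemma}

\begin{proof}
By \eqref{eq:symmetries} it suffices to show that $-D\in\Gamma_F$ whenever $D$ is positive semidefinite. Rounding vectors coordinatewise, define
\[
g(x):=\min_{y\in\Z^2}\Bigl(\bigl\lceil\tfrac12y^TDy\bigr\rceil-\lfloor Dy\rfloor\cdot x\Bigr).
\]
The term indexed by $y$ is within $1+|x_1|+|x_2|$ of $\frac12(x-y)^TD(x-y)-\frac12x^TDx$. So $g$ is finite and has growth $-D$. It is a minimum of integer affine functions, hence integer superharmonic.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $\Gamma_F\not\subset\mathcal C$, then there are $A\in\Gamma_F$ and $\frac12\le t<1$ with $A\succ H_t$.
\end{lemma}

\begin{proof}
Let $A=M(a,b,c)\in\Gamma_F\setminus\mathcal C$. By \eqref{eq:symmetries} we may assume that $a,b\ge0$ and $a+b\le1$. Write $(a,b)=\theta\,(t,1-t)$ with $\theta,t\in[0,1]$, and let $\rho=\sqrt{t^2+(1-t)^2}$. Since $A\notin\mathcal C$, we have $c>-\theta\rho$, that is, $c+\rho>(1-\theta)\rho$. This says that $A\succ H_t$. The inequality survives a small change of $t$, so we may take $0<t<1$. If $t<\frac12$, apply \eqref{eq:halfturn}.
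\end{proof}

\subsection{Matrix parameterization}
For real $\sigma\ge2$ let
\begin{equation}\label{eq:R}
R:=\frac1{\sigma^2+2\sigma-1}\begin{bmatrix}-1&\sigma\\ \sigma&2\sigma-1\end{bmatrix},
\qquad\mbox{so that}\qquad
R^{-1}=\begin{bmatrix}1-2\sigma&\sigma\\ \sigma&1\end{bmatrix}.
\end{equation}
A direct computation gives
\begin{equation}\label{eq:RH}
R=H_t+e_2e_2^T,\qquad t=\frac{\sigma^2-1}{\sigma^2+2\sigma-1}.
\end{equation}
This $t$ equals $\frac37$ at $\sigma=2$ and tends to $1$ as $\sigma\to\infty$. So every $t\in[\frac12,1)$ arises from some $\sigma\ge2$.

\section{The barrier}\label{sec:barrier}

Fix $\sigma\ge 2$, let $R$ be as in \eqref{eq:R}, and put $L:=\sigma-\frac12\ge\frac32$.

\subsection{Basic properties}
For $p=(i,j)\in\Z^2$ and $z\in\R^2$, define
\[
\ell_p(z):=p\cdot z-\tfrac12p^TR^{-1}p=iz_1+jz_2+Li^2-\sigma ij-\tfrac12j^2 .
\]
The barrier is
\[
\phi(z):=\max_{j\in\Z}\ \min_{i\in\Z}\ \ell_{i,j}(z).
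\]
From the definition of $\ell_p$ we have $\ell_{-p}(-z)=\ell_p(z)$ and
\begin{equation}\label{eq:shift}
\ell_{p+q}(z)=\ell_p(z)+\ell_q(z-R^{-1}p).
\end{equation}

\begin{lemma}\label{lem:barrier}
The maximum and the minima defining $\phi$ are attained, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The function $\phi(z)-\frac12z^TRz$ is bounded.
\item We have $\phi(-z)=\phi(z)$, and $\phi(z)=\ell_p(z)+\phi(z-R^{-1}p)$ for all $p\in\Z^2$.
\item If $|z_1|<L+1$, then $\phi(z)>-1$.
\item If $|z_1|<L+1$, $z_2>\frac12$ and $z_1+z_2>1$, then $\phi(z)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\alpha,\beta)=(i,j)-Rz$ and $\kappa=\frac12+\frac{\sigma^2}{4L}$. Completing the square,
\[
\ell_{i,j}(z)-\tfrac12z^TRz=L\alpha^2-\sigma\alpha\beta-\tfrac12\beta^2=L\Bigl(\alpha-\frac{\sigma\beta}{2L}\Bigr)^2-\kappa\beta^2 .
\]
For each $j$, the minimum over $i$ of the first term on the right lies in $[0,L/4]$. Hence the maximum over $j$ is attained and lies in $[-\kappa/4,L/4]$, which proves (a). Part (b) follows from the two identities preceding the lemma by reindexing.

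For (c), take $j=0$. The value $\ell_{i,0}(z)=iz_1+Li^2$ is zero for $i=0$, exceeds $-1$ for $|i|=1$, and is positive for $|i|\ge2$.

For (d), take $j=1$. We have $\ell_{i+1,1}(z)-\ell_{i,1}(z)=z_1-\frac12+2Li$ and $|z_1-\frac12|<L+\frac32\le2L$. So the minimum over $i$ occurs at $i=0$ or $i=1$, where
\begin{equation}\label{eq:twoplanes}
\ell_{0,1}(z)=z_2-\tfrac12>0,\qquad \ell_{1,1}(z)=z_1+z_2-1>0 .
\end{equation}
This proves (d).
\end{proof}

\subsection{No contact from below}
To avoid ties, we shift the barrier. Call $\zeta\in\R^2$ \emph{generic} if none of $\zeta_1$, $\zeta_2$, $\zeta_1+\zeta_2$ lies in the countable group $\frac12\Z+\sigma\Z$. Generic points are dense.

\begin{prop}\label{prop:nocontact}
Let $\zeta$ be generic and let $u:\Z^2\to\Z$ satisfy $\Delta u\le\odd$. Then no site $x^*$ minimizes $u(x)-\phi(x-\zeta)$ over the box $B=\{x\in\Z^2:|x-x^*|_\infty\le\sigma+2\}$.
\end{prop}

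\begin{proof}
Suppose that $x^*$ is such a site.

\smallskip
\emph{Step 1: Subtract the active plane.}
Let $p=(i,j)$ realize the max-min at $x^*-\zeta$, so that
\[
\phi(x^*-\zeta)=\ell_{i,j}(x^*-\zeta)\le\ell_{i\pm1,j}(x^*-\zeta).
\]
Define
\[
w(x):=u(x)-u(x^*)-p\cdot(x-x^*),\qquad z=z(x):=x-\zeta-R^{-1}p .
\]
Then $w$ is integer valued, $w(x^*)=0$ and $\Delta w\le\odd$. Since $\zeta$ is generic, every site has $z_1\ne\pm L$, $z_2\neq\pm\frac12$ and $z_1+z_2\ne0$. By \eqref{eq:shift} and the choice of $p$, we have $L\pm z_1=\ell_{\pm1,0}(z)\ge0$ at $x^*$. Hence $|z_1(x^*)|<L$.

By minimality and Lemma \ref{lem:barrier}(b), $w(x)\ge\phi(z(x))$ on $B$. As $w$ is integer valued, parts (b)--(d) of that lemma give the following bounds at sites of $B$ with $|z_1|<L+1$:
\begin{align}
w&\ge0, \label{eq:nonneg}\\
w&\ge1\quad\mbox{if $z_2>\tfrac12$ and $z_1+z_2>1$, or if $z_2<-\tfrac12$ and $z_1+z_2<-1$.}\label{eq:positive}
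\end{align}
We check at the end that these bounds are only used inside $B$.

\smallskip
\emph{Step 2: Zeros propagate.}
Call $x$ an \emph{even zero} if $x$ is even, $w(x)=0$ and $|z_1|<L$. At an even zero, $w(x+e_1)+w(x-e_1)\le0$, so $w(x\pm e_1)=0$ by \eqref{eq:nonneg}. Comparing these two neighbors with \eqref{eq:positive} shows that every even zero satisfies
\begin{equation}\label{eq:wedge}
z_2>\tfrac12\ \Longrightarrow\ z_1+z_2<0,\qquad\qquad z_1+z_2<0\ \Longrightarrow\ z_2>-\tfrac12 .
\end{equation}
See Figure \ref{fig:wedge}. If instead $x$ is odd, $w(x)=0$ and $|z_1|<L+1$, then $w(x+e_2)+w(x-e_2)\le1$. By \eqref{eq:nonneg}, $w$ vanishes at one of $x\pm e_2$. In particular, $x^*$ or one of its vertical neighbors is an even zero. Call it $x^0$.

\smallskip
\emph{Step 3: The zeros are trapped.}
Assume that $z_1+z_2<0$ at $x^0$. The other case is the same with $z,e_1,e_2$ replaced by their negatives.

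Let $x$ be any even zero with $z_1+z_2<0$. By \eqref{eq:wedge}, $z_2>-\frac12$, and so $z_1<\frac12$. By Step 2, $w$ vanishes at $x+e_1$ and then at one of the even sites $x'=x+e_1\pm e_2$. Write $z'=z(x')$. Since $-L<z_1'<\frac32\le L$, the site $x'$ is an even zero. It also satisfies $z_1'+z_2'<0$:
\begin{itemize}
\item if $x'=x+e_1-e_2$, then $z_1'+z_2'=z_1+z_2$;
\item if $x'=x+e_1+e_2$, then $z_2'>\frac12$, and \eqref{eq:wedge} applies to $x'$.
\end{itemize}
We may therefore iterate, starting from $x^0$. Each step increases $z_1$ by one, yet $z_1$ stays in the interval $(-L,\frac12)$, which has length $\sigma$. After $\lceil\sigma\rceil$ steps this is a contradiction. Every site used is within $\ell^\infty$-distance $\lceil\sigma\rceil+1$ of $x^*$, and so lies in $B$.
\end{proof}

\begin{figure}
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (-0.5,0.5)--(3,0.5)--(3,3)--(-3,3)--cycle;
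\fill[black!15] (0.5,-0.5)--(-3,-0.5)--(-3,-3)--(3,-3)--cycle;
\draw (-3,3)--(-0.5,0.5)--(3,0.5) node[right] {\small $z_2=\frac12$};
\draw (3,-3)--(0.5,-0.5)--(-3,-0.5) node[left] {\small $z_2=-\frac12$};
\draw[dashed] (-0.5,0.5)--(0.5,-0.5);
\draw[dotted] (-3,3)--(-3,-3) node[below] {\small $z_1=-L$};
\draw[dotted] (3,3)--(3,-3) node[below] {\small $z_1=L$};
\node[left] at (-3,3) {\small $z_1+z_2=0$};
\fill (-2.3,0.9) circle (2.2pt);
\fill (-1.3,-0.1) circle (2.2pt);
\draw (-0.3,0.9) circle (2.2pt);
\draw (-0.3,-1.1) circle (2.2pt);
\draw[thick,->,shorten >=3pt] (-2.3,0.9)--(-1.3,-0.1);
\draw[thick,->,shorten >=3pt] (-1.3,-0.1)--(-0.3,0.9);
\draw[thick,->,shorten >=3pt] (-1.3,-0.1)--(-0.3,-1.1);
\end{tikzpicture}
\caption{No even zero lies in the shaded regions. A path of even zeros in the left wedge must keep moving right, and no diagonal step takes it into the right wedge.}\label{fig:wedge}
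\end{figure}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:hyperbola}}
By Lemma \ref{lem:easy}, $\mathcal C\subset\Gamma_F$. If the inclusion is strict, then Lemma \ref{lem:reduction} gives an integer superharmonic $g$ with growth $A\succ H_t$ for some $\frac12\le t<1$. Choose $\sigma\ge2$ satisfying \eqref{eq:RH} and a generic $\zeta$, and put
\[
u(x):=g(x)+\frac{x_2(x_2+1)}2 .
\]
Then $u$ is integer valued, $\Delta u\le\odd$, and $u$ has growth $A+e_2e_2^T\succ R$. By Lemma \ref{lem:barrier}(a), $u(x)-\phi(x-\zeta)\to+\infty$ as $|x|\to\infty$. This function therefore has a global minimum, contradicting Proposition \ref{prop:nocontact}. Hence $\Gamma_F=\mathcal C$, which is Theorem \ref{thm:main}. Theorem \ref{thm:hyperbola} follows because $\dist((t,1-t),\Lambda)=\sqrt{t^2+(1-t)^2}$ for $0\le t\le1$. \qed

\begin{remark}
The hyperbola enters through the constants $\frac12$ and $1$ in \eqref{eq:twoplanes}. They record that $e_2^TR^{-1}e_2=1$ and $(e_1+e_2)^TR^{-1}(e_1+e_2)=2$. These identities say that $H_t$ and $H_t-M(1,1,0)$ are singular, which holds because $H_t$ lies on the surface of both cones.
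\end{remark}

\section{Global odometers}\label{sec:odometers}

We now deduce Theorem \ref{thm:odometers} from Proposition \ref{prop:nocontact}. The idea is to lower an explicit superharmonic function as far as possible, as in the smoothing procedure of Kalinin and Shkolnikov \cite{KS}. The barrier shows that it cannot be lowered without bound.

\begin{lemma}\label{lem:comparison}
For each $0<t<1$ there is a constant $C$ such that
\[
\inf_{\Z^2}\,(f-q)\ge\liminf_{|x|\to\infty}\,(f-q)-C
\]
for every integer superharmonic $f$ and every quadratic polynomial $q$ with Hessian $H_t$.
\end{lemma}

\begin{proof}
Since $h$ is within $\frac14$ of a quadratic polynomial, \eqref{eq:halfturn} lets us assume $t\ge\frac12$. Choose $\sigma\ge2$ satisfying \eqref{eq:RH}, and put $u=f+x_2(x_2+1)/2$ and $Q_\zeta(x)=\frac12(x-\zeta)^TR(x-\zeta)$. For generic $\zeta$ and large $r$, Proposition \ref{prop:nocontact} shows that $u(x)-\phi(x-\zeta)$ attains its minimum over $|x|_\infty\le r$ at a site with $|x|_\infty>r-\sigma-2$. By Lemma \ref{lem:barrier}(a),
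\[
\min_{|x|_\infty\le r}(u-Q_\zeta)\ \ge\ \min_{r-\sigma-2<|x|_\infty\le r}(u-Q_\zeta)-C,
\]
where $C$ depends only on $\sigma$. Both sides are continuous in $\zeta$, so this holds for every $\zeta$. As $R$ is invertible, we may choose $\zeta$ so that $u-Q_\zeta$ and $f-q$ differ by a constant. Now let $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $q$ be as in Lemma \ref{lem:comparison}, and let $f_0$ be integer superharmonic with $f_0-q$ bounded. Let $\mathcal F$ be the set of integer superharmonic functions which equal $f_0$ outside a finite set. Then the pointwise infimum $g:=\inf\mathcal F$ is an odometer, and $g-q$ is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comparison}, $\inf(f_0-q)-C\le g-q\le f_0-q$. So $g$ is finite, hence integer superharmonic, and $g-q$ is bounded. Since $\mathcal F$ is closed under pairwise minima, $g$ agrees on any given finite set with a member of $\mathcal F$.

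To check \eqref{eq:recurrent}, add an integer to $f$ so that $\max_{\partial X}(g-f)=0$. Choose $f_1\in\mathcal F$ equal to $g$ on $X\cup\partial X$. Let $f_2$ equal $\min(f_1,f)$ on $X$ and $f_1$ elsewhere. Then $f_2=\min(f_1,f)$ on all of $X\cup\partial X$, so $\Delta f_2\le0$ on $X$. Since $f_2\le f_1$ everywhere, with equality off $X$, we also have $\Delta f_2\le\Delta f_1\le0$ off $X$. Thus $f_2\in\mathcal F$, and $g\le f_2\le f$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odometers}]
Set
\[
(h_0,K,\eta,N):=
\begin{cases}
\bigl(0,\ 0,\ (n,-d),\ T\bigr)&\mbox{if $n+d$ is even,}\\
\bigl(h,\ M(1,1,0),\ (d+n,d-n),\ 2T\bigr)&\mbox{if $n+d$ is odd.}
\end{cases}
\]
In both cases $M_{n,d}=K-\eta\eta^T/N$, the integer $N$ is even, and both entries of $\eta$ are odd. Checking the generators shows that every $v\in L'(n,d)$ is even and satisfies $N\mid\eta\cdot v$. For even $v$, we also have $Kv\in\Z^2$, and $h_0(x+v)-h_0(x)-x^TKv$ is constant in $x$.

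For $\varepsilon\in\{0,1\}$ define the integer superharmonic function
\[
f^\varepsilon(x):=h_0(x)+\min_{k\in\Z}\Bigl(k(\eta\cdot x+\varepsilon)+\frac N2k^2\Bigr)=h_0(x)-\frac{(\eta\cdot x+\varepsilon)^2}{2N}+O(1).
\]
Shifting $k$ by $\eta\cdot v/N$ shows that $f^\varepsilon$ satisfies \eqref{eq:periodicity}. Let $g^\varepsilon$ be the odometer which Lemma \ref{lem:smoothing} produces from $f_0=f^\varepsilon$. It has growth $M_{n,d}$. For $v\in L'(n,d)$, the map $f(x)\mapsto f(x+v)-x^TM_{n,d}v-c_v$ fixes $f^\varepsilon$ and preserves integer superharmonicity, as does its inverse. It therefore permutes $\mathcal F$ and fixes $g^\varepsilon$. This is \eqref{eq:periodicity} for $g^\varepsilon$.

Finally, suppose that $g^1(x)=g^0(x+y)+p\cdot x+c$ with $y$ even and $p\in\Z^2$. Since $g^\varepsilon-f^\varepsilon$ is bounded, comparing linear terms gives $-\eta/N=M_{n,d}\,y+p$. Hence
\[
\frac{\eta\cdot y-1}{N}\,\eta=Ky+p\in\Z^2 .
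\]
This is impossible, because $\eta\cdot y-1$ and the entries of $\eta$ are odd while $N$ is even.
\end{proof}

\end{document}
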